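# Sharp second-order Calderón–Zygmund estimates for $-|Du|^\gamma\Delta_p^Nu=f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimate $\||Du|^\gamma Du\|_{W^{1,q}}\le C\|f\|_{L^q}$ for the Dirichlet problem in convex domains and in Cianchi–Maz'ya domains. For $q=2$ we prove it for all $\gamma>\gamma_{n,p}=-1+\frac{(p-1)(n-2)}{2(n-1)}$, and show that this range is optimal. This removes both additional restrictions in the theorems of Miao, Peng and Zhou. For $\gamma_{n,p}<\gamma\le p-2$ we go below $L^2$ and determine exactly the exponents $q\in(1,2]$ for which the estimate holds. We also prove that approximation solutions satisfy the equation almost everywhere.

## 1. Introduction

Let $n\ge2$, $p>1$ and $\gamma>-1$. We consider
$$-Lu=f\ \text{ in }\Omega,\quad u=0\ \text{ on }\partial\Omega,\qquad Lu=|Du|^\gamma\Big(\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}\Big),\tag{1.1}$$
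and the estimate
$$\|U\|_{W^{1,q}(\Omega)}\le C\|f\|_{L^q(\Omega)},\qquad U=|Du|^\gamma Du.\tag{1.2}$$
Throughout,
$$s=\gamma+1,\qquad \theta=\frac{p-1}{s},\qquad q_c=\frac{n\theta}{n-1+\theta}=\frac{n(p-1)}{(n-1)(\gamma+1)+p-1}.$$
Thus $\gamma>\gamma_{n,p}$ is equivalent to $q_c<2$. The condition $\gamma\le p-2$ is equivalent to $\theta\ge1$, and to $q_c\ge1$.

### Previous results

For $\gamma=p-2$ the operator is the $p$-Laplacian. Cianchi and Maz'ya [CM] proved (1.2) with $q=2$ in convex domains and in Lipschitz domains with suitably small weak curvature; see also [ACCFM]. For divergence-form equations, interior estimates for $DU$ in other Lebesgue and Lorentz spaces appear in the recent preprint [NCZ]. For the Laplacian in convex domains, (1.2) holds for $1<q\le2$ [Ad, Fr] and can fail for $q>2$ [Gr].

For $\gamma\ne p-2$ the operator is not in divergence form. Attouchi and Ruosteenoja [AR] obtained local $W^{2,2}$ estimates for some $p$ and $\gamma$. The best global result we know is due to Miao, Peng and Zhou [MPZ, Theorems 1.1 and 1.2]. They construct approximation solutions satisfying (1.2) with $q=2$, assuming $\gamma>\gamma_{n,p}$ and, in addition:

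- $\gamma>-\frac4{n+2}$;
- $\gamma\le p-2$, if $\Omega$ is not convex.

They leave open whether these restrictions can be removed, and whether approximation solutions solve the equation in any sense when $f$ is discontinuous [MPZ, Remark 1.4]. For $f=0$, $n\ge3$ and $p>2$, Kim [Ki] recently proved $U\in W^{1,2}_{\rm loc}$ for $\gamma$ slightly below $\gamma_{n,p}$.

### New results

*Admissible domains* are defined in §2.1. They include all bounded convex domains, all bounded $C^{1,1}$ domains, and the small-curvature Lipschitz domains of [MPZ, Theorem 1.2].

We use viscosity solutions in the sense of [BD]. The usual inequalities are required for $C^2$ test functions with nonzero gradient at the touching point, and $f$ must vanish on every open set on which $u$ is constant. Viscosity solutions of (1.1) are taken in $C(\overline\Omega)$.

Let $T_k$ denote truncation at heights $\pm k$. An a.e. finite function $u$ is a *strong solution* of (1.1) if $T_ku\in W_0^{1,s+1}(\Omega)$ for all $k$, $U\in W^{1,1}(\Omega)$, and
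$$-\operatorname{div}U-(\theta-1)\frac{\langle DU\,U,U\rangle}{|U|^2}=f\quad\text{a.e. in }\Omega.\tag{1.3}$$
Here $Du$ is defined by $DT_ku=1_{\{|u|<k\}}Du$, as in [B+], and the quotient is $0$ where $U=0$. For smooth $u$ with $Du\neq0$, the left side of (1.3) is $-Lu$. Note that (1.3) includes the requirement $f=0$ a.e. on $\{Du=0\}$.

**Theorem 1.** *Let $\gamma>\gamma_{n,p}$ and let $\Omega$ be admissible. Assume that*
$$q=2,\qquad\text{or}\qquad \gamma\le p-2\ \text{ and }\ q_c<q<2.$$
*There is $C=C(n,p,\gamma,q,\Omega)$ with the following properties.*

*(i) If $f\in C(\Omega)\cap L^\infty(\Omega)$, then (1.1) has a viscosity solution. Every viscosity solution is a strong solution and satisfies*
$$C^{-1}\|f\|_{L^q(\Omega)}\le\||Du|^\gamma Du\|_{W^{1,q}(\Omega)}\le C\|f\|_{L^q(\Omega)}.\tag{1.4}$$

*(ii) Let $f\in L^q(\Omega)$, and let $u_j$ be any viscosity solutions with bounded continuous data $f_j\to f$ in $L^q$. Along a subsequence, $u_j\to u$ and $Du_j\to Du$ a.e., where $u$ is a strong solution satisfying (1.4). The convergence holds in $W_0^{1,r}(\Omega)$ whenever $1\le r<snq/(n-q)$. If $f_j\to f$ also locally uniformly, then $u\in C(\Omega)$ solves $-Lu=f$ in the viscosity sense.*

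*If $\Omega$ is convex and $q=2$, then moreover $\|DU\|_2\le C(n,p,\gamma)\|f\|_2$.*

**Theorem 2.** *Let $-1<\gamma<p-2$ and $1\le q\le q_c$. There are positive functions $f_\rho\in C^\infty(\overline{B_1})$ for which (1.1) in $B_1$ has a unique viscosity solution, and $\|DU_\rho\|_q/\|f_\rho\|_q\to\infty$ as $\rho\to0$.*

These theorems have three consequences.

1. The $L^2$ estimate holds in all admissible domains **if and only if** $\gamma>\gamma_{n,p}$. The three questions of [MPZ] quoted above have positive answers, and Kim's gain has no analogue for $L^2$ data.
2. For $\gamma_{n,p}<\gamma\le p-2$ and $1<q\le2$, the $L^q$ estimate holds in all admissible domains **if and only if** $q>q_c$.
3. In particular, for the normalized $p$-Laplacian with $2\le p<3+\frac2{n-2}$, the global $W^{2,q}$ estimate holds for $\frac{n(p-1)}{n+p-2}<q\le2$, and the lower bound is sharp.

For $\gamma>p-2$ we treat only $q=2$.

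The main new ingredients are a compactness theorem for $DU$ below $L^2$ (Proposition 9) and a maximal inequality for the boundary curvature (Lemma 10). The level-set argument that combines them follows Caffarelli and Peral [CP].

We write $(g)_B$ for the mean of $g$ over $B$, $\mathcal M$ for the centered maximal operator, and $\chi=n/(n-1)$. Except in §6.1 and §7, we assume $\gamma>\gamma_{n,p}$.

## 2. Preliminaries

### 2.1. Domains

For a smooth domain, let $\nu$ be the outer normal and $\mathcal B=D_T\nu$ the second fundamental form. Let $|\mathcal B|$ be the sum of the absolute values of the principal curvatures, and put $\mathbf b(E)=\int_{E\cap\partial\Omega}|\mathcal B|$.

A constant $\delta_0(n,p,\gamma)>0$ is fixed in §2.3. Let $\mathcal D_K$ be the class of smooth domains with the following properties.

- **(D1)** $\operatorname{diam}\Omega\le K$. In each ball of radius $1/K$ centered on $\partial\Omega$, the domain is the epigraph of a $K$-Lipschitz function in suitable coordinates.
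- **(D2)** $\int_{\partial\Omega}(\operatorname{tr}\mathcal B)^-\phi^2\le\delta_0\int_\Omega|D\phi|^2+K\int_\Omega\phi^2$ for all $\phi\in W^{1,2}(\Omega)$.
- **(D3)** $\mathbf b(B_r(x))\le Kr^{n-2}$ for all $x$ and $r$.

A bounded Lipschitz domain $\Omega$ is *admissible* if, for some $K$, there are $\Omega_i\in\mathcal D_K$ with $\Omega\subset\Omega_i\subset\{\operatorname{dist}(\cdot,\Omega)<1/i\}$.

Convex domains are admissible. For smooth convex approximations, (D2) is trivial. In graph coordinates, $|\mathcal B|=\operatorname{tr}\mathcal B$ is the divergence of a bounded field, so testing with a cutoff gives (D3).

Next let $\Omega$ be Lipschitz with $\partial\Omega\in W^{2,1}$. Suppose that the isocapacitary function of its curvature satisfies $\lim_{r\to0}\mathcal K_\Omega(r)<\delta$, with $\delta$ small in terms of $n$, $\delta_0$, the diameter and the Lipschitz characteristic. This follows from the corresponding smallness of $\lim_{r\to 0}\Psi_\Omega(r)$ assumed in [MPZ]. By [An] and [ACCFM, §6], there are uniformly Lipschitz smooth outer approximations $\Omega_i$ and a radius $r>0$ such that
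$$\int_{\partial\Omega_i}|\mathcal B|\phi^2\le\delta_0\int_{\Omega_i}|D\phi|^2\qquad\text{for }\phi\in C_c^\infty(B_r(x)),\ x\in\partial\Omega_i.$$
A partition of unity $\sum\zeta_k^2=1$ gives (D2), and cutoff functions give (D3). So $\Omega$ is admissible.

By (D1), there is an extension operator bounded on every $W^{1,r}$, with norms depending only on $n,r,K$. Also, with $d=\operatorname{dist}(\cdot,\partial\Omega)$,
$$\|\phi\|_{L^\chi(\Omega)}+\|\phi\|_{L^1(\partial\Omega)}\le C\|\phi\|_{W^{1,1}(\Omega)},\tag{2.1}$$
$$|B_r(x)\cap\{d<t\}|\le Ctr^{n-1}\qquad(0<t\le r).\tag{2.2}$$
Properties (D2), (D3), (2.1) and (2.2) persist, with the same constants, under dilation by a factor at least $1$.

In local statements, $D=\Omega\cap B$, where $B$ is a ball and $\Omega$ is such a dilate of a domain in $\mathcal D_K$. We also allow $D=B$, with no boundary and $\mathbf b=0$. We write $D'=D\cap B'$ for a smaller concentric ball $B'$.

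### 2.2. The first-order system

For a unit vector $e$ and a matrix $Z$, put $P_e=I+(s^{-1}-1)e\otimes e$ and
$$\mathcal A_eZ=\big(P_eZ-(P_eZ)^T,\ \operatorname{tr}Z+(\theta-1)\langle Ze,e\rangle\big).$$
If $u$ is smooth, $Du\ne0$ and $e=U/|U|$, then $P_eDU=|Du|^\gamma D^2u$. Hence $-Lu=f$ becomes
$$\mathcal A_eDU=(0,-f).\tag{2.3}$$
On $\{U=0\}$ we have $DU=0$ a.e., and we let $e$ be any fixed unit vector there.

A *regular solution* in $D$ is a function $u\in W^{1,p}(D)$ such that $U\in W^{1,2}(D)$ and (2.3) holds a.e. We also require, in the trace sense, that $u=0$ and that $U$ is normal on $\partial\Omega\cap B$. In this case we put $\mu=|Du|$.

For $0<\varepsilon\le1$, put $\mu=(|Du|^2+\varepsilon)^{1/2}$ and
$$L_\varepsilon u=\mu^\gamma\big(\Delta u+(p-2)\mu^{-2}\langle D^2u\,Du,Du\rangle\big).$$
An *$\varepsilon$-solution* is a solution of $-L_\varepsilon u=f$ that is smooth up to $\partial\Omega\cap B$ and vanishes there. For such a solution we put $U=\mu^\gamma Du$.

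We use three elementary facts.

**Scaling.** Rescaling a regular solution by $(x,r,\lambda)$ means passing to $u(x+ry)/(r(\lambda r)^{1/s})$. The new field is $U(x+ry)/(\lambda r)$, and the new datum is $f(x+ry)/\lambda$.

**Limits.** Let $u_j$ be regular solutions, or $\varepsilon_j$-solutions with $\varepsilon_j\to0$. Suppose $U_j\rightharpoonup U$ in $W^{1,r}$ for some $r>1$, and $f_j\to f$ in measure on $\{U\neq0\}$. Then $Du_j\to|U|^{1/s-1}U$ in measure. The bounded coefficients of the first-order systems for $U_j$ converge in measure on $\{U\ne0\}$. Therefore
$$\mathcal A_eDU=(0,-f1_{\{U\ne0\}}).\tag{2.4}$$

**Divergence form when $\theta\ge1$.** If $q_c<m<2$, then $(\theta-1)\frac m{m-1}<\frac{nm}{n-m}$. So, on a ball or on a domain in $\mathcal D_K$,
$$\big\|g|U|^{\theta-1}\big\|_1\le C\|g\|_m\|U\|_{W^{1,m}}^{\theta-1}.\tag{2.5}$$
Taking $g=|DU|$ justifies the chain rule for $|U|^{\theta-1}U=|Du|^{p-2}Du$. Thus regular solutions satisfy
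$$-\Delta_pu=f|U|^{\theta-1}\quad\text{weakly}.\tag{2.6}$$

### 2.3. A local $L^2$ estimate

Put $Q(Z)=\operatorname{tr}(Z^2)-(\operatorname{tr}Z)^2$. The first inequality below is a form of [MPZ, Lemma 3.1].

**Lemma 3.** *Let $a,b>0$ satisfy $(n-2)b<2(n-1)a$. For a symmetric matrix $X$ and a unit vector $e$, put*
$$Z=(I+(a-1)e\otimes e)X,\qquad F=\operatorname{tr}X+(b-1)\langle Xe,e\rangle.$$
*Then $c|Z|^2\le Q(Z)+CF^2$, with positive constants locally uniform in $(a,b)$. If $b\le a$, then also $c|Z|^2\le Q(Z)+2F\operatorname{tr}Z$.*

*Proof.* Take $e=e_n$. Let $y$ and $Y$ be the trace and the trace-free part of $(X_{ij})_{i,j<n}$. Let $v=(X_{in})_{i<n}$ and $z=aX_{nn}$. Then $F=y+\frac baz$, $\operatorname{tr}Z=y+z$, and
$$Q(Z)=|Y|^2+2a|v|^2-\tfrac{n-2}{n-1}y^2-2yz.$$
On the hyperplane $F=0$, the last two terms equal $(\frac{2a}b-\frac{n-2}{n-1})y^2$. So $Q$ is positive definite there, which gives the first claim. For the second,
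$$Q(Z)+2F\operatorname{tr}Z=|Y|^2+2a|v|^2+\tfrac n{n-1}y^2+\tfrac{2b}a(yz+z^2),$$
and this is positive definite when $b\le a$. ∎

Let $\ell=n+p+2s$. Let $\psi$ be a bounded continuous function on $[0,\infty)$ that is piecewise a positive multiple of a power, with
$$\sigma:=s+t\psi'(t)/\psi(t)\in\big[\min\{s,\tfrac{p-1}2\},\,\ell\,\big].$$
Put $V=\psi(\mu)U$. The chain rule gives $DV=\psi(\mu)\big(I+\tau(\sigma-1)e\otimes e\big)X$. For an $\varepsilon$-solution, $X=\mu^\gamma D^2u$ and $\tau=|Du|^2/\mu^2$. For a regular solution, $X=P_eDU$ and $\tau=1$.

The pairs $(a,b)=(1-\tau)(1,1)+\tau(\sigma,p-1)$ lie in a compact subset of the convex region in Lemma 3. Hence
$$c_0|DV|^2\le Q(DV)+C\psi(\mu)^2f^2,\tag{2.7}$$
with constants depending only on $n,p,\gamma$. We fix $\delta_0=c_0/8$.

**Lemma 4.** *Let $u$ be a regular solution or an $\varepsilon$-solution in $D$. For $c\in\mathbb R^n$ and $0<\alpha\le1$,*
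$$\|DV\|_{L^2(D')}+\|V-c\|_{L^{2\chi}(D')}\le C\Big(\|\psi(\mu)f\|_{L^2(D)}+\|V-c\|_{L^\alpha(D)}+|c|\,\mathbf b(B)^{1/2}\Big).\tag{2.8}$$
*Here $C$ depends only on $n,p,\gamma,K,\alpha$ and the two radii. Moreover, $\|Du\|_{L^\ell(D')}$ is bounded in terms of these quantities, $\|U\|_{L^1(D)}$ and $\|f\|_{L^\infty(D)}$.*

*Proof.* We localize the classical boundary identity of [Gr, §3.1], with a constant subtracted. Suppose first that $V$ is smooth, and put $\xi=V-c$. Then
$$Q(DV)=\operatorname{div}(DV\xi-\xi\operatorname{div}V).\tag{2.9}$$
On $\partial\Omega$ write $V=\phi\nu$. The normal component of the field in (2.9) is
$$-c_T\cdot D_T\phi-(\xi\cdot\nu)\phi\operatorname{tr}\mathcal B.$$
We have $D_T\phi=D_T(\xi\cdot\nu)+\mathcal Bc_T$ and $\operatorname{div}_Tc_T=-(c\cdot\nu)\operatorname{tr}\mathcal B$. For $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, integration by parts in $\Omega$ and on $\partial\Omega$ gives
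$$\begin{aligned}\int_\Omega\zeta^2Q(DV)={}&-\int_\Omega(DV\xi-\xi\operatorname{div}V)\cdot D\zeta^2+\int_{\partial\Omega}(\xi\cdot\nu)\,c_T\cdot D\zeta^2\\&-\int_{\partial\Omega}\zeta^2\Big[\big(|V|^2-(c\cdot\nu)^2\big)\operatorname{tr}\mathcal B+\mathcal Bc_T\cdot c_T\Big].\end{aligned}\tag{2.10}$$
This extends to $W^{1,2}$ fields with normal trace by density. Indeed, after extending $\nu$ smoothly, $V-(V\cdot\nu)\nu$ has zero trace.

Since $c_T=-\xi_T$, the second integral on the right is controlled by (2.1) applied to $\zeta|\xi|^2$. In the third, use $|V|^2\le2|\xi|^2+2|c|^2$ and apply (D2) to $\zeta\xi$. With $\Lambda=1+\|D\zeta\|_\infty$, Young's inequality yields
$$\int_\Omega\zeta^2Q(DV)\le\Big(4\delta_0+\frac{c_0}4\Big)\int_\Omega\zeta^2|DV|^2+C\Lambda^2\int_{\Omega\cap\operatorname{supp}\zeta}|\xi|^2+C|c|^2\mathbf b(B).$$
Combine this with (2.7), and apply (2.1) to $|\zeta\xi|^2$. For intermediate radii $\rho<\rho'$ we get
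$$\|DV\|_{L^2(D\cap B_\rho)}+\|\xi\|_{L^{2\chi}(D\cap B_\rho)}\le\frac C{\rho'-\rho}\|\xi\|_{L^2(D\cap B_{\rho'})}+C\|\psi(\mu) f\|_{L^2(D)}+C|c|\mathbf b(B)^{1/2}.$$
Interpolating $L^2$ between $L^\alpha$ and $L^{2\chi}$, and using the standard iteration over radii, gives (2.8).

For the last claim take $c=0$. The choice $\psi=1$ bounds $\mu$ locally in $L^{2s}$. Suppose $\mu$ is bounded in $L^{2\sigma}$ with $s\le\sigma\le\ell$. Taking $\psi(t)=\min\{t,M\}^{\sigma-s}$ and letting $M\to\infty$ bounds $\mu$ in $L^{2\chi\sigma}$ on a smaller ball. Finitely many steps reach $L^\ell$. ∎

**Remark 5.** A $p$-harmonic function $h\in W^{1,p}(D)$ vanishing on $\partial\Omega\cap B$ is a regular solution in each $D'$, with $f=0$. Indeed, the minimizers of $\int_D(|Dv|^2+\varepsilon)^{p/2}$ in $h+W_0^{1,p}(D)$ are $\varepsilon$-solutions. They converge to $h$ in $C^1(\overline{D'})$ by the interior and boundary $C^{1,\alpha}$ theory [Li]. Now apply (2.8) and (2.4).

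## 3. The global $L^2$ estimate

The next lemma removes lower-order terms. The case $\theta<1$ is the one left open in [MPZ].

**Lemma 6.** *Let $q$ be as in Theorem 1. Let $u_j$ be regular solutions in $\Omega_j\in\mathcal D_K$ with $\|U_j\|_{W^{1,q}}\le1$ and $\|f_j\|_q\to0$. Then $\|U_j\|_q\to0$.*

*Proof.* It suffices to show $\|DT_1u_j\|_p\to0$. Poincaré's inequality then gives $|\{|u_j|\ge1\}|\to0$. So $U_j\to0$ in measure, and hence in $L^q$ by Sobolev's inequality.

If $\theta\ge1$, test (2.6) with $T_1u_j$ and use (2.5).

Let $\theta<1$, so that $q=2$. Drop the index $j$, fix $0<t<1$, and put $V_a=\max\{|U|,t\}^{a-1}U$ for $0<a<1$. Then $|V_a|\le|U|^a$.

The field $V_{\theta/2}$ corresponds to $\sigma\in\{s,\frac{p-1}2\}$. By (2.8), $\|DV_{\theta/2}\|_2\le Ct^{\theta/2-1}\|f\|_2+C$. Hence
$$\|DU\|_{L^2(\{|U|\le t\})}\le C\|f\|_2+Ct^{1-\theta/2}.$$
Next, $\operatorname{div}V_\theta$ equals $-f|U|^{\theta-1}$ on $\{|U|>t\}$ and $t^{\theta-1}\operatorname{div}U$ elsewhere. Therefore
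$$\|\operatorname{div}V_\theta\|_1\le Ct^{\theta-1}\|f\|_2+Ct^{\theta/2}.$$
Since $V_\theta\cdot Du\ge|Du|^p-t^{p/s}$, testing with $T_1u$ gives
$$\limsup_j\|DT_1u_j\|_p^p\le C(t^{\theta/2}+t^{p/s}).$$
Let $t\to0$. ∎

**Proposition 7.** *Regular solutions in $\Omega\in\mathcal D_K$ satisfy $\|U\|_{W^{1,2}}\le C(n,p,\gamma,K)\|f\|_2$. If $\Omega$ is convex, then $\|DU\|_2\le C(n,p,\gamma)\|f\|_2$.*

*Proof.* By (2.8), $\|U\|_{W^{1,2}}\le C\|f\|_2+C\|U\|_1$. If the first claim failed, homogeneity would give solutions with $\|U_j\|_{W^{1,2}}=1$ and $\|f_j\|_2\to0$. This contradicts Lemma 6. For the second claim, use (2.7) and (2.10) with $V=U$, $c=0$ and $\zeta=1$ on $\overline\Omega$. ∎

## 4. Compactness below $L^2$

In §§4–5 we assume $\theta\ge1$ and fix $q_c<m<q<2$. In particular $m>1$.

The following comparison is uniform in the mean of $U$, which may be arbitrarily large.

**Lemma 8.** *Let $u_j$ be regular solutions in $D_j=\Omega_j\cap B_2$, or in $D_j=B_2$, with $\|f_j\|_{L^m(D_j)}\to0$. Suppose $U_j$ extends to $W^{1,m}(B_2)$ with $\sup_j\|DU_j\|_{L^m(B_2)}<\infty$. Put $c_j=(U_j)_{B_2}$.*

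*Then there are $H_j\in W^{1,2}(D_j\cap B_1)$ such that $H_j-U_j\to0$ in measure and*
$$\|DH_j\|_{L^2(D_j\cap B_1)}\le C\Big(\|U_j-c_j\|_{L^1(B_2)}+|c_j|\,\mathbf b_j(B_2)^{1/2}\Big)+o(1).$$
*The constant $C$ does not depend on $\sup_j\|DU_j\|_m$.*

*Proof.* Let $h_j\in u_j+W_0^{1,p}(D_j)$ be $p$-harmonic, and put $H_j=|Dh_j|^\gamma Dh_j$. By Remark 5 and (2.8), it suffices to find $\alpha=\alpha(p,\gamma)\in(0,1]$ with $\int_{D_j}|H_j-U_j|^\alpha\to0$.

By homogeneity assume $\|DU_j\|_m\le1$, and drop the index. Put $\kappa=1/(1+|c|)$, and multiply $u$ and $h$ by $\kappa^{1/s}$. By (2.5) and (2.6), we now have
$$|c|=1-\kappa,\qquad\|DU\|_{L^m(B_2)}\le\kappa,\qquad\|\Delta_pu\|_{L^1(D)}\le\kappa\delta,$$
where $0<\delta=\delta_j\to0$. We may assume $\delta\le1$. We must show that $\int_D(|H-U|/\kappa)^\alpha\to0$.

Put $w=(u-h)/\kappa$ and $J=(|Du|+\kappa|Dw|)^{p-2}|Dw|^2$. Testing the difference of the equations with $T_kw$ gives
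$$\int_{\{|w|<k\}}J\le Ck\delta.\tag{4.1}$$
We also have the elementary bound $|H-U|/\kappa\le C(|Du|+\kappa|Dw|)^{s-1}|Dw|$.

For $R\ge1$ let $G_R=\{x\in D:|U-c|\le R\kappa\}$. Poincaré's inequality gives $|D\setminus G_R|\le C/R$. On $G_{2R}$ we have $|U|\le3R$, and either $|U|\ge\frac12$ or $\kappa\ge\frac1{6R}$. Hence, on $G_{2R}$,
$$C^{-1}R^{-1}\min\{1,|Dw|\}\le|Du|+\kappa|Dw|\le CR^{1/s}\max\{1,|Dw|\}.$$
So for some $b=b(p,\gamma)\ge0$,
$$|Dw|\le CR^b(J^{1/2}+J^{1/p}),\qquad\frac{|H-U|}\kappa\le CR^b(|Dw|+|Dw|^s)\qquad\text{on }G_{2R}.\tag{4.2}$$

Let $\eta(t)=\min\{1,(2-t)_+\}$ and $z=\eta\big(|U-c|/(R\kappa)\big)T_kw$. Extended by zero, $z$ belongs to $W_0^{1,1}(B_2)$. By (4.1) and (4.2),
$$k\,|\{|w|\ge k\}\cap G_R|\le\|z\|_1\le C\|Dz\|_1\le\frac{Ck}R+CR^b\big((k\delta)^{1/2}+(k\delta)^{1/p}\big).$$
For $k\ge1$ this gives $|\{|w|\ge k\}|\le C/R+CR^b(\delta/k)^{\min\{1/p,\,1-1/p\}}$. Optimizing in $R$, we get $|\{|w|\ge k\}|\le C(\delta/k)^a$ for some $a=a(p,\gamma)\in(0,\frac12]$. By (4.1),
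$$|\{J>t\}|\le C(\delta/k)^a+Ck\delta/t.$$

Taking $k=1$ shows that $J\to0$ in measure. By (4.2), so does $|H-U|/\kappa$.

Taking $t=R$ and $k=\sqrt R$ shows that $|H-U|/\kappa\le CR^{b'}$ outside a set of measure $CR^{-a/2}$, where $b'=b'(p,\gamma)$. Thus $|H-U|/\kappa$ is bounded in $L^{2\alpha}(D)$ for small $\alpha$. Vitali's convergence theorem finishes the proof. ∎

Suppose in Lemma 8 that $DU_j\rightharpoonup Z$ in $L^m$ and that $\|DH_j\|_2$ is bounded. On any ball contained in $D_j\cap B_1$ for all large $j$, Poincaré's inequality and convergence in measure give $H_j-U_j\to0$ in $L^1$. Hence
$$DH_j\rightharpoonup Z\quad\text{on every such ball}.\tag{4.3}$$

**Proposition 9.** *Let $u_j$ be regular solutions in a ball $O$. If $DU_j\rightharpoonup Z$ and $f_j\to0$ in $L^m(O)$, then $DU_j\to Z$ in measure.*

*Proof.* We may pass to subsequences. Put $c_j=(U_j)_O$. Assume that $U_j-c_j\to V$ in $L^m$ and a.e., so that $DV=Z$.

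*Step 1: convergence on $\{Z\ne0\}$.* Either $c_j\to c$, and we put $P=\{V+c\ne0\}$; or $|c_j|\to\infty$ with $c_j/|c_j|$ convergent, and we put $P=O$. In both cases $P$ contains almost all of $\{Z\neq0\}$, and $e_j=U_j/|U_j|$ converges a.e. on $P$ to a unit field $e$.

Fix $1<r<m$ and put $Y_j=DU_j-Z$. By (2.3), $\mathcal A_eDU_j\to0$ in $L^r(P)$. Hence $\mathcal A_eZ=0$ on $P$, and $\mathcal A_eY_j\to0$ in $L^r(P)$.

For a constant unit vector $e_0$, the operator $\Phi\mapsto\mathcal A_{e_0}D\Phi$ has injective symbol. Indeed, suppose $\mathcal A_{e_0}(v\otimes\xi)=0$ with $\xi\ne0$. The first component gives $P_{e_0}v=t\xi$. The second gives $t(|\xi|^2+(p-2)(\xi\cdot e_0)^2)=0$, so $v=0$. Mikhlin's theorem therefore yields
$$\|D\Phi\|_r\le C\|\mathcal A_{e_0}D\Phi\|_r$$
for compactly supported $\Phi$, with $C$ independent of $e_0$.

Let $\omega$ be a weak limit of $|Y_j|^r$ in $L^{m/r}$. Taking $\Phi=\zeta(U_j-c_j-V)$ with $\zeta\in C_c^\infty(O)$ gives
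$$\int|\zeta|^r\omega\le C\int|\zeta|^r\big(1_P|e-e_0|^r+1_{O\setminus P}\big)\omega.$$
Thus $\omega\le C|e-e_0|^r\omega$ a.e. on $P$. Letting $e_0$ run through a countable dense set gives $\omega=0$ a.e. on $P$. So $Y_j\to0$ in $L^r(P)$.

*Step 2: a density property.* Put $E(x,r)=r^{-1}\big(|U-(U)_{B_r(x)}|\big)_{B_r(x)}$. We claim that there is $c_1\in(0,1)$ such that, for every $M$, there is $\delta(M)>0$ with the following property. If a regular solution in $B_2$ satisfies
$$(|DU|^m)_{B_2}\le M,\qquad(|f|^m)_{B_2}\le\delta(M),\qquad E(0,2)\le1\le E(0,1),$$
then
$$|\{c_1<|DU|<1/c_1\}\cap B_1|\ge c_1|B_1|.\tag{4.4}$$

Consider a sequence of such solutions with $M$ fixed and $\delta\to0$, and a weak limit $Z'$ of the derivatives $DU$. Lemma 8 and (4.3) give $\|Z'\|_{L^2(B_1)}\le C$. Rellich's theorem and Poincaré's inequality give $\|Z'\|_{L^1(B_1)}\ge c$. Both constants are independent of $M$.

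For $S=\{2c_1\le|Z'|\le1/(2c_1)\}\cap B_1$ we obtain
$$c\le2c_1|B_1|+C|S|^{1/2}+2c_1C^2.$$
So $|S|\ge2c_1|B_1|$ if $c_1$ is small, independently of $M$. By Step 1, the derivatives converge in measure on $S$. Thus (4.4) holds eventually along a subsequence, and the claim follows by contradiction.

*Step 3: convergence on $\{Z=0\}$.* Suppose that, for some $\eta,\tau>0$, the sets $F_j=\{Z=0,\ |DU_j|>\eta\}$ all have measure at least $4\tau$. Write $E_j$ and $E_V$ for the quantity $E$ formed with $U_j$ and $V$. Sobolev functions are a.e. differentiable in the $L^1$ sense. So, for a dimensional constant $c_n>0$,
$$\lim_{r\to0}E_j(x,r)\ge c_n\eta\ \text{ a.e. on }F_j,\qquad\lim_{r\to0}E_V(x,r)=0\ \text{ a.e. on }\{Z=0\}.$$

Fix $0<\lambda<c_n\eta$. For large $j$ we discard three sets, each of measure at most $\tau$.

- Choose $\rho>0$ such that $B_\rho(x)\subset O$ and $E_V(x,\rho)\le\lambda/2$ on $\{Z=0\}$, outside a set of measure at most $\tau$. Discard that set. At the remaining points, $E_j(x,\rho)\le\lambda$ for large $j$, uniformly in $x$.
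- Discard $\{\mathcal M(1_O|DU_j|^m)>M\lambda^m\}$, with $M$ large and independent of $j$.
- Discard $\{\mathcal M(1_O|f_j|^m)>\delta(M)\lambda^m\}$.

The rest of $F_j$ has measure at least $\tau$. At almost every point $x$ of it, there is a largest $r\in\{\rho/2,\rho/4,\dots\}$ with $E_j(x,r)>\lambda$, and then $E_j(x,2r)\le\lambda$. Rescale by $(x,r,\lambda)$ and apply Step 2. Vitali's covering lemma gives
$$|\{c_1\lambda<|DU_j|<\lambda/c_1\}|\ge5^{-n}c_1\tau\qquad\text{for all large }j.$$
The right side does not depend on $\lambda$. Apply this to $k$ values of $\lambda$ for which the intervals $(c_1\lambda,\lambda/c_1)$ are disjoint. We get $k\,5^{-n}c_1\tau\le|O|$ for every $k$, a contradiction. ∎

## 5. The global $L^q$ estimate

Let $\Omega\in\mathcal D_K$. Extend $U$ to $\mathbb R^n$ by the extension operator, and extend $f$ by zero. With $r_k=2^{-k}$, define
$$\Gamma(x,r)=(|DU|^m)_{B_r(x)}^{1/m}+(|U|)_{B_r(x)}\Big(\frac{\mathbf b(B_r(x))}{r^n}\Big)^{1/2},\qquad\Gamma^*(x)=\sup_{k\ge0}\Gamma(x,r_k).$$

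**Lemma 10.** $\|\Gamma^*\|_{L^q(\mathbb R^n)}\le C\|U\|_{W^{1,q}(\Omega)}$.

*Proof.* Since $m<q$, the maximal theorem handles the first term. For the second, put
$$\beta_k(x)=r_k^{-n}\mathbf b(B_{r_k}(x)),\qquad N_k(x)=\beta_k(x)^{1/2}(|U|)_{B_{r_k}(x)},\qquad g=|U|+|DU|.$$
Poincaré's inequality and telescoping give $(|U|)_{B_{r_k}(x)}\le C\sum_{i=0}^kr_i\,(g)_{B_{r_i}(x)}$.

Let $i\le k$. The function $\beta_k$ vanishes outside $\{d<r_k\}$, and (D3) gives $\int_{B_{r_i}(y)}\beta_k\le Cr_i^{n-2}$. By Hölder's inequality and (2.2),
$$\int_{B_{r_i}(y)}\beta_k^{q/2}\le Cr_i^{n-q}(r_k/r_i)^{1-q/2}.\tag{5.1}$$

Let $S_i=\{cr_i\le d\le2r_i\}$, with $c$ small. These sets have bounded overlap. If $d(x)<r_i$, then (2.2) shows that $S_i$ contains at least half of $B_{r_i}(x)$. Therefore
$$(g)_{B_{r_i}(x)}^q\le Cr_i^{-n}\int_{B_{r_i}(x)\cap S_i}(\mathcal Mg)^q.$$
Fubini's theorem and (5.1) now yield
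$$\|N_k\|_q\le C\sum_{i\le k}2^{-(k-i)(1/q-1/2)}\|\mathcal Mg\|_{L^q(S_i)}.$$
Since $q<2$, Young's inequality for sequences gives $\sum_k\|N_k\|_q^q\le C\|\mathcal Mg\|_q^q\le C\|g\|_q^q$. ∎

We need one observation about varying domains. Let $D_j$ be open subsets of a fixed ball, let $d_j=\operatorname{dist}(\cdot,\mathbb R^n\setminus D_j)$, and suppose $|\{0<d_j<t\}|\le Ct$. Along a subsequence, $d_j\to d_\infty$ uniformly. We call $O=\{d_\infty>0\}$ the *limit set*. Every compact subset of $O$ lies in $D_j$ for large $j$, and $|D_j\setminus O|\to0$.

**Lemma 11.** *There is $C_1$ such that, for every $N\ge1$, there is $\delta>0$ with the following property. Let $u$ be a regular solution in $\Omega\in\mathcal D_K$, let $x\in\Omega$, and let $0<\rho\le\frac12$. If $\Gamma(x,2\rho)\le\lambda$ and $(|f|^m)_{B_{2\rho}(x)}\le\delta\lambda^m$, then*
$$|\{|DU|>N\lambda\}\cap\Omega\cap B_\rho(x)|\le C_1N^{-2}\rho^n.$$

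*Proof.* Fix $N$. Take any sequence satisfying the hypotheses with $\delta_j\to0$, and rescale by $(x_j,\rho_j,\lambda_j)$. Then $\|DU_j\|_{L^m(B_2)}$ and $|c_j|\mathbf b_j(B_2)^{1/2}$ are bounded by dimensional constants. Pass to a subsequence such that $DU_j\rightharpoonup Z$ and the sets $\Omega_j\cap B_1$ have a limit set $O$.

Lemma 8 and (4.3) give $\|Z\|_{L^2(O)}\le C_2$, with $C_2$ independent of $N$ and of the sequence. Proposition 9 gives $DU_j\to Z$ in measure on $O$. Hence
$$\limsup_j|\{|DU_j|>N\}\cap\Omega_j\cap B_1|\le|\{|Z|\ge N\}\cap O|\le C_2^2N^{-2}.$$
The lemma follows by contradiction, with $C_1=C_2^2+1$. ∎

**Proposition 12.** *Regular solutions in $\Omega\in\mathcal D_K$ satisfy $\|U\|_{W^{1,q}}\le C(n,p,\gamma,q,K)\|f\|_q$.*

*Proof.* Choose $\lambda_0=C\|U\|_{W^{1,m}(\Omega)}$ so that $\Gamma(x,r_k)\le\lambda_0$ for all $x$ and all $k\le3$. Fix $N\ge1$, let $\delta$ be given by Lemma 11, and let $\lambda>\lambda_0$.

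Let $x\in\Omega$ be a Lebesgue point of $|DU|^m$ with $|DU(x)|>N\lambda$ and $\mathcal M(|f|^m)(x)\le\delta\lambda^m$. There is a largest $r=r_k$ with $\Gamma(x,r)>\lambda$. It satisfies $r\le\frac1{16}$ and $\Gamma(x,16r)\le\lambda$. So Lemma 11 applies with $\rho=8r$.

For $y\in B_r(x)$ we have $\Gamma(x,r)\le C\Gamma(y,2r)$, so $B_r(x)\subset\{\Gamma^*>c\lambda\}$. Vitali's covering lemma gives
$$|\{|DU|>N\lambda\}\cap\Omega|\le CN^{-2}|\{\Gamma^*>c\lambda\}|+|\{\mathcal M(|f|^m)>\delta\lambda^m\}|.$$
Multiply by $\lambda^{q-1}$, integrate, and use Lemma 10:
$$\|DU\|_{L^q(\Omega)}^q\le CN^{q-2}\|U\|_{W^{1,q}(\Omega)}^q+C_N\big(\|f\|_q^q+\lambda_0^q\big).$$
Taking $N$ large, we obtain
$$\|U\|_{W^{1,q}}\le C\big(\|f\|_q+\|U\|_q+\|DU\|_m\big).\tag{5.2}$$

If the proposition failed, there would be solutions in $\Omega_j\in\mathcal D_K$ with $\|U_j\|_{W^{1,q}}=1$ and $\|f_j\|_q\to0$. Translate the domains into a fixed ball, and let $O$ be their limit set. By Lemma 6, $\|U_j\|_q\to0$, so $DU_j\rightharpoonup0$ locally in $O$. By Proposition 9, $DU_j\to0$ in measure on $O$. Since $m<q$ and $|\Omega_j\setminus O|\to0$, we get $\|DU_j\|_{L^m(\Omega_j)}\to0$. This contradicts (5.2). ∎

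## 6. Proof of Theorem 1

### 6.1. Three standard facts about viscosity solutions

Fix $k>\max\{2,1+1/s\}$. Then $L_\varepsilon(A|x-z|^k)\to0$ as $0<|x-z|\to0$, uniformly in $0\le\varepsilon\le1$. All right-hand sides in this subsection are continuous.

**(V1)** *If $-Lu=f$ and $u-A|x-x_0|^k$ has a local maximum at $x_0$, with $A>0$, then $f(x_0)\ge0$. The symmetric statement holds for minima.*

Increase $A$ to make the maximum strict. For $z$ near $x_0$, let $x_z$ maximize $u-A|x-z|^k$ in a small fixed ball. Then $x_z\to x_0$ as $z\to x_0$. If $x_z\ne z$ along some sequence $z\to x_0$, test at $x_z$ and pass to the limit. Otherwise $|u(x)-u(z)|\le A|x-z|^k$ for all $x,z$ near $x_0$. Then $u$ is locally constant, and $f(x_0)=0$.

**(V2)** *Let $u_j$ be viscosity solutions, or $\varepsilon_j$-solutions with $\varepsilon_j\to0$. If $u_j\to u$ and $f_j\to f$ locally uniformly, then $-Lu=f$.*

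For test functions with nonzero gradient this is the usual argument. If $u$ is constant near $x_0$, test $u_j$ with $\pm|x-x_0|^k$. For viscosity solutions, use (V1) when the touching point is $x_0$. This gives $f(x_0)=0$.

**(V3)** *Let $u,v$ solve (1.1) with data $f,g$. If $\max(u-v)>0$, then $g\le f$ at some maximum point of $u-v$.*

Let $(x_j,y_j)$ maximize $u(x)-v(y)-j|x-y|^k$. Along a subsequence, both points converge to an interior maximum point of $u-v$. If $x_j\ne y_j$, the theorem on sums [CIL] gives a common nonzero gradient and matrices $X\le Y$, so $g(y_j)\le f(x_j)$. If $x_j=y_j$, then (V1) gives $g(y_j)\le0\le f(x_j)$.

### 6.2. Proof of (i)

As in [AR, MPZ], we add a zeroth-order term to select a given solution. Let $\iota\in\{0,1\}$ and $g\in C(\Omega)\cap L^\infty(\Omega)$. Let $g_i$ be mollifications of the zero extension of $g$, and let $\Omega_i\in\mathcal D_K$ approximate $\Omega$. Consider
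$$-L_\varepsilon v+\iota v=g_i\ \text{ in }\Omega_i,\qquad v=0\ \text{ on }\partial\Omega_i.$$
Choose $x_0$ and $R$ with $\overline{\Omega_i}\subset B_R(x_0)\setminus\{x_0\}$ for all $i$. For large $M$, the functions $\pm M(R-|x-x_0|)$ are strict barriers. So $|v|\le C$ a priori, uniformly in $i$ and $\varepsilon$.

The equation can be written as $-\operatorname{div}(\mu^{p-2}Dv)=(g_i-\iota v)\mu^{p-1-s}$. It has a solution $v\in C^\infty(\overline{\Omega_i})$ by classical theory [GT, Chapter 15]; see also [MPZ, Lemmas 6.3 and 7.1].

Put $V=\mu^\gamma Dv$. By (2.8), $\|DV\|_2\le C+C\|V\|_1$. Moreover,
$$c\int|V|^{1+1/s}-C\le\int V\cdot Dv=-\int v\operatorname{div}V\le C\|DV\|_2.$$
Hence $V$ is bounded in $W^{1,2}(\Omega_i)$. By Lemma 4, $v$ is bounded in $W_0^{1,\ell}(\Omega_i)$. Both bounds are uniform in $i$ and $\varepsilon$, and $\ell>n$.

Let $\varepsilon\to0$ along a subsequence. The uniform limit $v_i$ is a viscosity solution with datum $g_i-\iota v_i$. By (2.4) and weak continuity of traces, it is also a regular solution with datum $(g_i-\iota v_i)1_{\{V_i\ne0\}}$. Propositions 7 and 12 give
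$$\|V_i\|_{W^{1,q}(\Omega_i)}\le C\|g_i-\iota v_i\|_{L^q(\Omega_i)}.$$
Now let $i\to\infty$ along a subsequence. We obtain a viscosity solution $v\in C(\overline\Omega)\cap W_0^{1,\ell}(\Omega)$ with datum $g-\iota v$. Its field belongs to $W^{1,2}(\Omega)$ and satisfies (2.4) and (1.2) with this datum. The convex bound in Proposition 7 also passes to the limit.

The choice $\iota=0$, $g=f$ proves existence. Given any viscosity solution $u$, choose $\iota=1$ and $g=f+u$. Then $-Lv=f+u-v$, and (V3), applied in both orders, gives $v=u$.

It remains to show that $f=0$ a.e. on $\{U=0\}$. At almost every point $x$ of this set, $(|U|)_{B_r(x)}=o(r)$. Rescale $u-u(x)$ by $(x,r,1)$. The rescaled fields tend to $0$ in $L^1(B_2)$, and the data stay bounded. By Lemma 4 the rescaled functions are bounded in $W^{1,\ell}(B_1)$, so they tend to $0$ uniformly. By (V2), the zero function is a solution with datum $f(x)$. Hence $f(x)=0$.

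This proves (1.3), which also gives the lower bound in (1.4). ∎

Solutions in the sense of [MPZ, Definition 2.1] are viscosity solutions in our sense. Conversely, the proof shows that our solutions are locally uniform limits of $\varepsilon$-solutions. So they are solutions in the sense of [MPZ], by the stability theorem used there.

### 6.3. Proof of (ii)

By (i), along a subsequence, $U_j\rightharpoonup U$ in $W^{1,q}(\Omega)$ and $U_j\to U$ a.e. Furthermore,
$$\int|DT_ku_j|^{s+1}=-\int T_ku_j\operatorname{div}U_j\le Ck,\qquad\text{so}\qquad|\{|u_j|\ge k\}|\le Ck^{-s}.$$
Thus a subsequence converges a.e. to an a.e. finite function $u$, with $T_ku_j\rightharpoonup T_ku$ in $W_0^{1,s+1}$. Since $Du_j\to|U|^{1/s-1}U$ a.e., we have $U=|Du|^\gamma Du$.

The upper bounds pass to the limit. Sobolev's inequality and Vitali's theorem give the stated convergence in $W_0^{1,r}$. If $f_j\to f$ locally uniformly, Lemma 4 gives local equicontinuity, and (V2) applies.

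By (2.4), it remains only to prove that $f=0$ a.e. on $\{U=0\}$.

**The case $\theta<1$.** Here $q=2$. The second inequality of Lemma 3, with $(a,b)=(s,p-1)$, gives
$$cf_j^2\le Q(DU_j)-2f_j\operatorname{div}U_j.$$
By (2.9), $Q(DU_j)\to Q(DU)$ in distributions. Hence $cf^2\le Q(DU)-2f\operatorname{div}U$ a.e. The right side vanishes a.e. on $\{U=0\}$.

**The case $\theta\ge1$.** Fix $m\in(q_c,q)$. Then $\theta<nm/(n-m)$, so $U_j\to U$ in $L^\theta$. Passing to a subsequence, assume that $f_j\to f$ and $\mathcal M(|f_j-f|^m)\to0$ a.e. Put
$$A(r)=r^{-1}(|U|^\theta)_{B_r(x)}^{1/\theta},$$
and define $A_j$ in the same way from $U_j$.

Suppose that $\{U=0,\ f\ne0\}$ has positive measure. Almost every point $x$ of this set has the following properties.

- It is an $L^m$-Lebesgue point of $f$, and $\mathcal M(|f_j-f|^m)(x)\to0$.
- $A(r)\to0$ as $r\to0$, by $L^\theta$-differentiability.
- For large $j$, $A_j(r)\to\infty$ as $r\to0$. Indeed, $f_j(x)\ne0$, so $U_j(x)\ne0$ by (i).
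- $\liminf_j\mathcal M(1_\Omega|DU_j|^m)(x)<\infty$, by the maximal theorem and Fatou's lemma.

Fix such a point, and a subsequence along which the last quantity is bounded. Let $\lambda>0$. Choose $\rho$ with $B_\rho(x)\subset\Omega$ and $A<\lambda$ on $(0,\rho]$. Let $\rho_j$ be the largest radius of the form $2^{-i}\rho$ with $A_j(\rho_j)>\lambda$. Then $\rho_j\to0$, and $A_j(2\rho_j)\le\lambda$ for large $j$.

Rescale by $(x,\rho_j,\lambda)$, keeping the same names. The fields are bounded in $W^{1,m}(B_2)$, and
$$(|U_j|^\theta)_{B_1}\ge1,\qquad(|U_j|^\theta)_{B_2}\le2^\theta,\qquad f_j\to f_0:=f(x)/\lambda\ \text{ in }L^m(B_2).$$
By (2.5), $(f_j-f_0)|U_j|^{\theta-1}\to0$ in $L^1(B_2)$. Testing (2.6) with a cutoff gives, for large $j$,
$$|f_0|\int_{B_{3/2}}|U_j|^{\theta-1}\le C,\qquad\text{and hence}\qquad\|\Delta_pu_j\|_{L^1(B_{3/2})}\le C.\tag{6.1}$$
Here and below the constants are independent of $\lambda$.

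Subtract from $u_j$ its median on $B_1$. Testing with a cutoff times $T_ku_j$ gives $\int_{B_1}|DT_ku_j|^p\le Ck$. The Sobolev–Poincaré inequality with exponent $p\chi$ then yields
$$|\{|Du_j|>t\}\cap B_1|\le Ckt^{-p}+Ck^{-(p-1)\chi}.$$
Take $k=t^a$ with $1/\chi<a<1$. It follows that $|U_j|^\theta=|Du_j|^{p-1}$ is bounded in $L^{r}(B_1)$ for some $r>1$.

Since its mean is at least $1$, we get $|\{|U_j|\ge\frac12\}\cap B_1|\ge c$. Now (6.1) gives $|f(x)|\le C\lambda$. As $\lambda$ was arbitrary, $f(x)=0$, a contradiction. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We regularize the radial fundamental solution. Put $a=n/q_c=1+(n-1)/\theta$, and define
$$u_\rho(x)=\int_{|x|}^1\big(t(t^2+\rho^2)^{-a/2}\big)^{1/s}dt,\qquad\text{so that}\qquad U_\rho=-\frac{x}{(|x|^2+\rho^2)^{a/2}}.$$
For a field $U=-\phi(r)x/r$, the left side of (1.3) is $\theta\phi'+(n-1)\phi/r$. Hence, away from the origin,
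$$-Lu_\rho=f_\rho:=\frac{\theta a\rho^2}{(|x|^2+\rho^2)^{a/2+1}}.$$
The function $u_\rho$ is $C^1$, and its only critical point is the origin. So it is a viscosity solution in $B_1$.

It is the only one. If $u$ and $v$ are solutions and $t>1$, then $tv$ has datum $t^sf_\rho>f_\rho$. By (V3), $u\le tv$. Let $t\to1$, and then exchange $u$ and $v$.

Since $f_\rho(x)=\rho^{-a}f_1(x/\rho)$, the norm $\|f_\rho\|_{L^{q_c}(\mathbb R^n)}$ is finite and independent of $\rho$. Also $f_\rho\to0$ a.e., so $\|f_\rho\|_{L^q(B_1)}\to0$ for $q<q_c$.

On the other hand, the tangential derivatives give $|DU_\rho|\ge(|x|^2+\rho^2)^{-a/2}$. Thus $\|DU_\rho\|_q$ is bounded below for $q<q_c$, and $\|DU_\rho\|_{q_c}^{q_c}\ge c\log(1/\rho)$. In both cases $\|DU_\rho\|_q/\|f_\rho\|_q\to\infty$. ∎
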